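\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Span}{Span}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\db}{\bar\partial}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{The Values of the Monogamy-of-Entanglement Games for a Random Subspace over $\F_2$ and for a Haar Random Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponent of the strong monogamy-of-entanglement game for subspace coset states. For a random $k$-dimensional subspace of $\F_2^n$, the value of the game is $2^{-\min\{k,n-k\}}$ up to a factor $O(n/\ln n)$. The previous upper bounds had half this exponent. We also show that the cloning game for a Haar random basis of $\mathbb{C}^d$ has value $(1+o(1))(\ln d)/d$ against unrestricted players. More generally, the Haar game with $M$ outcomes has value $\Theta(1/M+(\ln M)/d)$, which matches the lower bound of Majenz, Schaffner and Tahmasbi for unclonable encryption.
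\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{monogamy-of-entanglement game} \cite{TFKW} is played by a referee and two players, Bob and Charlie, who cannot communicate. The players prepare a quantum state on three systems and give one system to the referee. The referee measures it in a randomly chosen basis and announces the basis, and both players then try to predict the outcome. In the closely related \emph{cloning game}, the referee sends a random basis vector, which is split between the players by a quantum channel before the basis is announced. The optimal winning probability is called the \emph{value}. Upper bounds on such values underlie the security of unclonable encryption \cite{BL}, copy-protection \cite{CLLZ} and several forms of quantum key distribution \cite{TFKW,BC}. This paper concerns two basic games whose values were not known even on the exponential scale.

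We first review the \emph{coset game}. The basis is determined by a random $k$-dimensional subspace $A$ of $\F_2^n$, and the outcome consists of a coset of $A$ and a coset of $A^\perp$. Bob has to name the first and Charlie the second. For $k=n/2$, Coladangelo, Liu, Liu and Zhandry \cite{CLLZ} conjectured that the value is negligible, and Culf and Vidick \cite{CV} proved that it is $O(\cos^n(\pi/8))$. Broadbent and Culf \cite{BC} extended this bound to the \emph{leaky} game, in which Charlie also hears Bob's answer. For general $k$, with $\mu=\min\{k,n-k\}$, Schleppy and Soljanin \cite{SS} showed that the value lies between $2^{-\mu}$ and $O(2^{-\mu/2})$. They noted that the method of pairwise overlaps from \cite{TFKW} cannot improve the latter exponent. A recent refinement by Beigi and Tomamichel \cite{BT} gives $2^{-n/4}+2^{-n/2}$ for $k=n/2$.

We next review the \emph{Haar game}. Here $\mathbb{C}^d$ is split at random into $M$ orthogonal subspaces of equal dimension, and both players have to name the subspace that occurs. Majenz, Schaffner and Tahmasbi \cite{MST} proved that every correct encryption of $M$ messages into $\mathbb{C}^d$ admits a cloning attack with success probability $\Omega((\ln M)/d)$. For $M=d=2^n$, Poremba, Ragavan and Vaikuntanathan \cite{PRV} asked whether any cloning game has value near the trivial $2^{-n}$, and showed that the method of \cite{TFKW} cannot go below $2^{-n/2}$. They obtained $O(2^{-n})$ for the Haar game and for a game based on binary phase states, under the restriction that each player accesses the basis through a single oracle query. In another direction, \cite{ARS,BBC} achieve unclonable indistinguishability with ciphertexts longer than the message. We do not consider that notion here.

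Our results are as follows. The value of the coset game, with or without the leak, lies between
\[
2^{-\mu}\qquad\text{and}\qquad O\!\left(\frac{n}{\ln n}\right)2^{-\mu},
\]
and it equals $(1+o(1))2^{-\mu}$ when $|n-2k|-2\log_2n\to\infty$. The value of the Haar game with $d=\ell M$ lies between
\[
\frac{\ln M+\ell-1}{d}\qquad\text{and}\qquad
\frac{\ln M+2\ell\ln(1+\ell^{-1}\ln M)+5\ell}{d}.
\]
Thus for a Haar random basis it is asymptotically optimal to measure the state and copy the result, and no family of bases gives an asymptotically harder game. Finally, the binary phase game, which has an efficient implementation, has value $\Theta(n2^{-n})$. In all three cases the players learn the whole basis and may use systems of any finite dimension. The precise statements are Theorems \ref{thm:coset}, \ref{thm:haar} and \ref{thm:phase}.

The three proofs share one plan. We average the operator of each player over the bases, and bound the average by a small scalar plus an operator that tests for a much stronger correlation with the referee. The two tests are nearly orthogonal, and an elementary lemma converts this into a bound on the value. A comparison of averaged operators also appears in \cite{ARS,BBC}, for two-outcome measurements. The main work here is to obtain the bound for one player with the correct scalar. For the coset game we descend the subspace lattice one covering relation at a time, and show that each step halves an entropy. This extends to quantum side information the theorem of Jaber, Kumar and Zuckerman \cite{JKZ} on the maximum load of linear hashing. The device of exposing a random subspace one vector at a time is taken from \cite{ADMPT,JKZ}. For the Haar game we replace the lattice by the Ornstein--Uhlenbeck semigroup.

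Two finer questions remain. We do not know whether the factor $n/\ln n$ is needed when $k=n/2$, and we determine the leading constant for the Haar game only when $\ell=o(\ln M)$.

Section \ref{sec:games} defines the games and gives the lower bounds. Section \ref{sec:op} contains the operator inequalities, and Section \ref{sec:ent} collects known facts on entropy. Sections \ref{sec:lattice}, \ref{sec:gauss} and \ref{sec:signs} prove the bounds for one player. The main theorems are deduced in Section \ref{sec:main}.

\section{Three games and their values}\label{sec:games}

All Hilbert spaces are complex and finite-dimensional. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $S\le T$ when $T-S$ is positive semidefinite. A \emph{state} is an operator $\rho\ge0$ of trace $1$. A \emph{POVM} is a finite family of positive semidefinite operators with sum $I$. The referee's space is $H=\mathbb{C}^d$, with standard basis $\ket{i}$. For an operator $T$ on $H\otimes K$ we write $T=\sum_{i,j}\ket{i}\bra{j}\otimes T_{ij}$. An operator on some tensor factors is identified with its extension by the identity to the others.

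\begin{defi}\label{def:game}
Let $d=\ell M$ with $M\ge2$. Let $\theta$ be a random key, and for each $\theta$ let $\Pi^\theta_1,\dots,\Pi^\theta_M$ be orthogonal projections of rank $\ell$ on $H$ with sum $I$. A \emph{strategy} consists of spaces $K_B,K_C$ and POVMs $\{B^\theta_x\}_x$, $\{C^\theta_x\}_x$ on them, measurable in $\theta$. Set
\[
W=\E_\theta\sum_x\Pi_x^\theta\otimes B^\theta_x\otimes C^\theta_x .
\]
The \emph{value} $\omega$ is the supremum of $\|W\|$ over all strategies. The \emph{cloning value} $\omega^{\cl}$ is the supremum of
\[
\frac1d\,\E_\theta\sum_x\tr\big((B^\theta_x\otimes C^\theta_x)\,\Phi(\Pi^\theta_x)\big)
\]
over all strategies and all quantum channels $\Phi$ from $H$ to $K_B\otimes K_C$.
\end{defi}

\begin{defi}\label{def:haar}
In the \emph{Haar game}, the key is a Haar random unitary matrix of size $d$, and $\Pi_x^\theta$ projects onto the span of its $x$-th block of $\ell$ columns.

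In the \emph{phase game}, $d=M=2^n$ and the key is a random function $f:\F_2^n\to\F_2$ whose values are uniform and $2n$-wise independent. For $x\in\F_2^n$, the operator $\Pi^f_x$ projects onto the vector $2^{-n/2}\sum_z(-1)^{f(z)+x\cdot z}\ket{z}$.
\end{defi}

One may take $f$ to be uniformly random, or to be one coordinate of a random polynomial of degree less than $2n$ over $\F_{2^n}$. In the second case the key has $2n^2$ bits.

Let $\mathcal{G}_k$ denote the set of $k$-dimensional subspaces of $\F_2^n$. For $A\in\mathcal{G}_k$ and $b,c\in\F_2^n$, let $\Pi^A_{b,c}$ denote the projection onto the \emph{coset state}
\[
2^{-k/2}\sum_{a\in A}(-1)^{c\cdot a}\ket{a+b}.
\]
It depends only on $b+A$ and $c+A^\perp$, so we regard $b$ and $c$ as cosets. For $y\in\F_2^n$ define $Z^y\ket{z}=(-1)^{y\cdot z}\ket{z}$. Then
\begin{equation}\label{eq:coset}
\sum_c\Pi^A_{b,c}=\sum_{z\in b}\ket{z}\bra{z},\qquad
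Z^y\,\Pi^A_{b,c}\,Z^y=\Pi^A_{b,c+y}.
\end{equation}

\begin{defi}\label{def:coset}
In the \emph{coset game}, $d=2^n$ and the key $A$ is uniform in $\mathcal{G}_k$. The value $\omega$ is the supremum of the norm of
\[
W=\E_A\sum_{b,c}\Pi^A_{b,c}\otimes B^A_b\otimes C^{A,b}_c
\]
over all POVMs $\{B^A_b\}_b$ and $\{C^{A,b}_c\}_c$. The cloning value $\omega^{\cl}$ is the supremum of
\[
\frac1d\,\E_A\sum_{b,c}\tr\big((B^A_b\otimes C^A_c)\,\Phi(\Pi^A_{b,c})\big)
\]
over all POVMs $\{B^A_b\}_b$, $\{C^A_c\}_c$ and all channels $\Phi$.
\end{defi}

Thus $\omega^{\cl}$ is the quantity studied in \cite{CLLZ,CV,SS}, while $\omega$ allows both an arbitrary initial state and the leak of \cite{BC}. The next two lemmas are standard. The attack in Lemma \ref{lem:lower} (i) is of the type used in \cite{MST}.

\begin{lem}\label{lem:choi}
For each of the three games we have $\omega^{\cl}\le\omega$.
\end{lem}

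\begin{proof}
Given $\Phi$, consider the state $\rho=d^{-1}\sum_{i,j}\ket{i}\bra{j}\otimes\Phi(\ket{i}\bra{j})$. We have $d^{-1}\tr(T\Phi(\Pi))=\tr(\rho(\Pi^{\mathsf T}\otimes T))$ for all $\Pi$ and $T$. In the phase and coset games the projections are symmetric matrices. In the Haar game, transposing them amounts to replacing the key by its complex conjugate, which preserves the Haar measure.
\end{proof}

\begin{lem}\label{lem:lower}
Let $h_M=1+\frac12+\dots+\frac1M$.
\begin{enumerate}
\item[(i)] Every game in Definition \ref{def:game} satisfies $\omega^{\cl}\ge(h_M+\ell-1)/d$.
\item[(ii)] The coset game satisfies $\omega^{\cl}\ge2^{-\min\{k,n-k\}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\Phi$ measure in a fixed orthonormal basis and tell both players the resulting basis vector $e$. Both answer the first $x$ that maximizes $\|\Pi^\theta_xe\|$. Averaged over a Haar random choice of the basis, the winning probability is $\E\max_x\|\Pi_x^\theta e\|^2$ for a uniformly random unit vector $e$. Write $e=g/\|g\|$ with $g$ a standard complex Gaussian vector. Since $\|g\|$ is independent of $e$, the average equals $d^{-1}\E\max_x\|\Pi^\theta_xg\|^2$. The variables $\|\Pi^\theta_xg\|^2$ are independent sums of $\ell$ independent exponential variables of mean $1$. Choosing the $x$ whose first summand is largest shows that their expected maximum is at least $h_M+\ell-1$.

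(ii) Give the whole state to the player with more possible answers, and let the other guess at random.
\end{proof}

\section{Operators with two majorants}\label{sec:op}

\begin{lem}\label{lem:two}
Let $W,S,S'\ge0$ be operators on a space $K$, and let $u,u',\kappa\ge0$. Assume that
\[
W\le uI+S,\qquad W\le u'I+S',\qquad\|S^{1/2}S'^{1/2}\|\le\kappa .
\]
Then $\|W\|\le\max\{u,\kappa\}+\max\{u',\kappa\}$.
\end{lem}

\begin{proof}
Let $w$ be an eigenvector for the largest eigenvalue of $W$, scaled so that $\|w\|^2=\|W\|$. Define $T:K\oplus K\to K$ by $T(\xi,\zeta)=\sqrt u\,\xi+S^{1/2}\zeta$. Then $ww^*\le W\le TT^*$. Hence $T^*y\mapsto\langle w,y\rangle$ is a well-defined functional of norm at most $1$ on the range of $T^*$. Representing it by a vector, we obtain
\[
w=\sqrt u\,\xi+S^{1/2}\zeta,\qquad\|\xi\|^2+\|\zeta\|^2\le1.
\]
In the same way $w=\sqrt{u'}\,\xi'+S'^{1/2}\zeta'$ with $\|\xi'\|^2+\|\zeta'\|^2\le1$. For any vectors $\eta,\eta'$ we have the identity
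\[
\|w\|^2+\|w-\eta-\eta'\|^2=\|\eta\|^2+\|\eta'\|^2+2\operatorname{Re}\langle w-\eta,w-\eta'\rangle .
\]
Taking $\eta=\sqrt u\,\xi$ and $\eta'=\sqrt{u'}\,\xi'$ gives
\[
\|w\|^2\le u\|\xi\|^2+u'\|\xi'\|^2+2\kappa\|\zeta\|\|\zeta'\|
\le(u\|\xi\|^2+\kappa\|\zeta\|^2)+(u'\|\xi'\|^2+\kappa\|\zeta'\|^2),
\]
and the assertion follows.
\end{proof}

The operators $S,S'$ will be multiples of members of the following compact convex sets of operators on $H\otimes K$:
\begin{align*}
\mathcal{E}(K)&=\{F\ge0\mid\textstyle\sum_iF_{ii}=I\},\\
\mathcal{Z}(K)&=\{F\in\mathcal{E}(K)\mid F_{ij}=0\text{ for }i\ne j\},\\
\mathcal{D}(K)&=\{G\ge0\mid G_{ii}=d^{-1}I\text{ for all }i\}.
\end{align*}

\begin{lem}\label{lem:overlap}
On $H\otimes K_B\otimes K_C$ the following hold.
\begin{enumerate}
\item[(i)] If $F\in\mathcal{E}(K_B)$ and $G\in\mathcal{E}(K_C)$, then $\|F^{1/2}G^{1/2}\|\le1$.
\item[(ii)] If $F\in\mathcal{Z}(K_B)$ and $G\in\mathcal{D}(K_C)$, then $\|F^{1/2}G^{1/2}\|\le d^{-1/2}$.
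\end{enumerate}
\end{lem}

\begin{proof}
(i) Set $f_i=F^{1/2}(\ket{i}\otimes I):K_B\to H\otimes K_B$, and define $g_i:K_C\to H\otimes K_C$ from $G$ likewise. Then $\sum_if_i^*f_i=I$ and $\sum_ig_i^*g_i=I$. Up to the order of the tensor factors,
\[
F^{1/2}G^{1/2}=\sum_if_i\otimes g_i^*=\sum_i(I\otimes g_i^*)(f_i\otimes I).
\]
This is the product of a block row of norm $1$ and a block column of norm $1$.

(ii) Let $E_i=\ket{i}\bra{i}\otimes I$ on $H\otimes K_C$. Then $\|G^{1/2}E_iG^{1/2}\|=\|E_iGE_i\|=1/d$. Therefore
\[
G^{1/2}FG^{1/2}=\sum_i(G^{1/2}E_iG^{1/2})\otimes F_{ii}\le\frac1d\sum_iI\otimes F_{ii}=\frac1dI.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:minimax}
Let $P$ be Hermitian, let $\mathcal{F}$ be a nonempty compact convex set of Hermitian operators, and let $u,v\ge0$. If
$\tr(\rho P)\le u+v\max_{F\in\mathcal{F}}\tr(\rho F)$ for every state $\rho$, then $P\le uI+vF$ for some $F\in\mathcal{F}$.
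\end{lem}

\begin{proof}
Apply the minimax theorem to the function $\tr(\rho(P-vF))$, which is affine in each of $\rho$ and $F$.
\end{proof}

\section{Entropy}\label{sec:ent}

This section contains only known material. For $\rho\ge0$ on $H\otimes K$, the duality theorem of K\"onig, Renner and Schaffner \cite{KRS} states that
\begin{equation}\label{eq:r}
r(\rho):=\max_{F\in\mathcal{E}(K)}\tr(\rho F)=\inf\{\tr\sigma\mid\sigma>0,\ \rho\le I\otimes\sigma\}.
\end{equation}
Its block diagonal case states that, for a finite family $\rho_z\ge0$ on $K$,
\begin{equation}\label{eq:guess}
\max_{\text{POVM }\{F_z\}}\sum_z\tr(\rho_zF_z)=\inf\{\tr\sigma\mid\sigma>0,\ \rho_z\le\sigma\text{ for all }z\}.
\end{equation}

\begin{defi}
For a bounded random operator $\tau\ge0$ on $K$ with mean $\sigma=\E\tau>0$, set
\[
\Ent(\tau)=\E\tr(\tau\ln\tau)-\tr(\sigma\ln\sigma).
\]
A function on a finite set is regarded as a random operator by means of the uniform measure.
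\end{defi}

\begin{lem}\label{lem:ent}
With the above notation, the following hold.
\begin{enumerate}
\item[(i)] $\Ent(\tau)\ge0$. If $\tau\le M\sigma$ everywhere, then $\Ent(\tau)\le(\ln M)\tr\sigma$.
\item[(ii)] For every bounded random Hermitian operator $Y$,
\[
\E\tr(\tau Y)\le\Ent(\tau)+\E\tr\big(\sigma(e^Y-I)\big).
\]
\item[(iii)] If $\tau=\tau(z,z')$ is a function on a product of two finite sets, then
\[
\Ent(\E_{z'}\tau)+\Ent(\E_z\tau)\le\Ent(\tau).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We refer to \cite{Ca} for the trace inequalities used here.

(i) The first claim follows from the convexity of $\tau\mapsto\tr(\tau\ln\tau)$. The second follows from $\tr(\tau\ln\tau)\le\tr(\tau\ln(M\sigma))$, which holds because the logarithm is operator monotone.

(ii) Klein's inequality states that $\tr(\tau\ln\tau)-\tr(\tau X)\ge\tr\tau-\tr e^X$ for Hermitian $X$. Put $X=\ln\sigma+Y$, use the Golden--Thompson inequality $\tr e^X\le\tr(\sigma e^Y)$, and take expectations.

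(iii) By homogeneity we may assume $\tr\sigma=1$. Consider the state
$\E_{z,z'}\ket{z}\bra{z}\otimes\ket{z'}\bra{z'}\otimes\tau(z,z')$ on systems $Z,Z',K$. The claim is the strong subadditivity $S(ZZ'K)+S(K)\le S(ZK)+S(Z'K)$ of its von Neumann entropy \cite{LR}.
\end{proof}

\section{Averaging over the subspace lattice}\label{sec:lattice}

In this section we fix $0\le k\le n$, and $A$ is uniform in $\mathcal{G}_k$. A subspace $D'$ of $\F_2^n$ \emph{covers} $D$ if $D\subseteq D'$ and $\dim D'=\dim D+1$.

\begin{prop}\label{prop:halving}
Let $\sigma>0$. For each $A\in\mathcal{G}_k$, let $\tau^A\ge0$ be an operator-valued function on $\F_2^n$ which is constant on the cosets of $A$ and has mean $\sigma$. Then
\[
\Ent(\E_A\tau^A)\le2^{-k}\,\E_A\Ent(\tau^A).
\]
\end{prop}

\begin{proof}
For a subspace $D$ of dimension at most $k$, let $\tau^D$ be the average of $\tau^A$ over the $A\in\mathcal{G}_k$ that contain $D$. It is constant on the cosets of $D$ and has mean $\sigma$. Suppose that $\dim D<k$, and let $D'$ be a uniformly random subspace covering $D$. The stabilizer of $D$ in $\mathrm{GL}(n,2)$ is transitive on the $A\in\mathcal{G}_k$ containing $D$, and so $\E_{D'}\tau^{D'}=\tau^D$.

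For $z,z'\in\F_2^n$ set
\[
T(z,z')=\tau^{D+\Span\{z+z'\}}(z).
\]
The points $z$ and $z'$ lie in the same coset of $D+\Span\{z+z'\}$. Hence $T(z,z')=T(z',z)$. If $z,z'$ are independent and uniform, then $z+z'$ is uniform and independent of $z$. So the subspace $D+\Span\{z+z'\}$ is independent of $z$. It equals $D$ with probability $q=2^{\dim D-n}<1$, and otherwise it is distributed as $D'$. It follows that $\E_{z'}T(z,z')=\tau^D(z)$, that $\E_zT(z,z')=\tau^D(z')$ by symmetry, and that
\[
\Ent(T)=q\Ent(\tau^D)+(1-q)\,\E_{D'}\Ent(\tau^{D'}).
\]
By Lemma \ref{lem:ent} (iii), the left-hand side is at least $2\Ent(\tau^D)$. Therefore
\[
\Ent(\tau^D)\le\frac{1-q}{2-q}\,\E_{D'}\Ent(\tau^{D'})\le\frac12\,\E_{D'}\Ent(\tau^{D'}).
\]
Apply this $k$ times, starting from $D=0$.
\end{proof}

\begin{thm}\label{thm:hash}
Let $m=n-k$. Let $\rho_z\ge0$ $(z\in\F_2^n)$ be operators on $K$ with $\sum_z\tr\rho_z=1$, and let $\lambda$ be the common value in \eqref{eq:guess}. For each $A\in\mathcal{G}_k$, let $\{B^A_b\}_b$ be a POVM on $K$ indexed by the cosets of $A$. Then for every $t>0$,
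\[
\E_A\sum_z\tr(\rho_zB^A_{z+A})\le\frac{e^t-1}{t}\,2^{-m}+\frac{m\ln2}{t}\,\lambda .
\]
\end{thm}

\begin{proof}
Denote the left-hand side by $p$. Take $\sigma>0$ with $\rho_z\le\sigma$ for all $z$, and set
\[
\tau^A(z)=2^m\sigma^{1/2}B^A_{z+A}\sigma^{1/2},\qquad
\tau=\E_A\tau^A,\qquad Y(z)=\sigma^{-1/2}\rho_z\sigma^{-1/2}.
\]
Each $\tau^A$ has mean $\sigma$ and is at most $2^m\sigma$. By Lemma \ref{lem:ent} (i) and Proposition \ref{prop:halving},
\[
\Ent(\tau)\le2^{-k}m(\ln2)\tr\sigma .
\]
We have $\E_z\tr(\tau Y)=2^{-k}p$ and $\E_z\tr(\sigma Y)=2^{-n}$. Since $0\le Y\le I$, we also have $e^{tY}-I\le(e^t-1)Y$. Lemma \ref{lem:ent} (ii), applied to $tY$, now gives
\[
t\,2^{-k}p\le2^{-k}m(\ln2)\tr\sigma+(e^t-1)2^{-n}.
\]
Take the infimum over $\sigma$.
\end{proof}

In particular, if $z$ can be guessed from a quantum system with probability at most $2^{-m}$, then a random $m$-bit linear hash of $z$ can be guessed with probability $O(m/\ln m)2^{-m}$. The case $\dim K=1$ corresponds to the maximum load bound of \cite{JKZ}.

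\section{Averaging over Gaussian matrices}\label{sec:gauss}

In this section $g=(g_{ia})$ is a $d\times\ell$ matrix of independent standard complex Gaussian variables, so that $\E|g_{ia}|^2=1$. We abbreviate an index $(i,a)$ by $\alpha$, and write $\partial_\alpha=\partial/\partial g_\alpha$ and $\db_\alpha=\partial/\partial\bar g_\alpha$. These act entrywise on matrix-valued functions. Their adjoints for the Gaussian measure are
\[
\partial_\alpha^*=g_\alpha-\db_\alpha,\qquad\db_\alpha^*=\bar g_\alpha-\partial_\alpha,
\]
and $\db_\beta\db_\alpha^*-\db_\alpha^*\db_\beta$ equals $1$ if $\alpha=\beta$ and $0$ otherwise.

A matrix-valued function of $g$ is \emph{admissible} if it is smooth, if it and each of its derivatives are bounded, and if it is invariant under $g\mapsto e^{i\phi}g$ for all real $\phi$. Set $\mathcal{N}=\sum_\alpha\partial_\alpha^*\partial_\alpha$ and $\mathcal{N}'=\sum_\alpha\db_\alpha^*\db_\alpha$. The difference $\mathcal{N}-\mathcal{N}'=\sum_\alpha(g_\alpha\partial_\alpha-\bar g_\alpha\db_\alpha)$ is a multiple of the derivative in $\phi$. Hence
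\begin{equation}\label{eq:NN}
\mathcal{N}\Psi=\mathcal{N}'\Psi\qquad\text{for admissible }\Psi .
\end{equation}

We fix a state $\rho$ on $H\otimes K$ and an operator $\sigma_1>0$ with $\rho\le I\otimes\sigma_1$. Set
\begin{equation}\label{eq:sigma}
R_i=(\bra{i}\otimes I)\rho^{1/2},\qquad\sigma_0=\sum_i\rho_{ii},\qquad\sigma=\sigma_0+\sigma_1,
\end{equation}
so that $\rho_{ij}=R_iR_j^*$ and $\tr\sigma_0=1$. We also set $\rho(g)=\sum_{a,i,j}\bar g_{ia}g_{ja}\rho_{ij}$.

\begin{lem}\label{lem:energy}
Let $\Psi$ be an admissible function whose values are operators on $K$, and let $N=\E\sum_\alpha(\partial_\alpha\Psi)^*\partial_\alpha\Psi$. Then
\[
\E\tr\big(\Psi^*\Psi\rho(g)\big)\le2\ell\,\E\tr(\sigma_0\Psi^*\Psi)+2\tr(\sigma N).
\]
\end{lem}

\begin{proof}
The left-hand side equals $\sum_a\E\|\sum_i\bar g_{ia}\Psi R_i\|_2^2$. Since $\bar g_\alpha=\partial_\alpha+\db_\alpha^*$, it is at most $2(E_1+E_2)$, where
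\[
E_1=\sum_a\E\Big\|\sum_i(\partial_{ia}\Psi)R_i\Big\|_2^2,\qquad
E_2=\sum_a\E\Big\|\sum_i\db_{ia}^*(\Psi R_i)\Big\|_2^2 .
\]
By $\rho\le I\otimes\sigma_1$ we have
\[
E_1=\sum_{a,i,j}\E\tr\big((\partial_{ia}\Psi)\rho_{ij}(\partial_{ja}\Psi)^*\big)\le\tr(\sigma_1N).
\]
For $E_2$, fix $a$ and put $f_i=\Psi R_i$. The commutation relation and the Cauchy--Schwarz inequality give
\begin{align*}
\E\Big\|\sum_i\db_{ia}^*f_i\Big\|_2^2
&=\sum_i\E\|f_i\|_2^2+\sum_{i,j}\E\tr\big((\db_{ja}f_i)^*\,\db_{ia}f_j\big)\\
&\le\sum_i\E\|f_i\|_2^2+\sum_{i,j}\E\|\db_{ja}f_i\|_2^2 .
\end{align*}
Summing over $a$ and using $\sum_iR_iR_i^*=\sigma_0$, we obtain
\[
E_2\le\ell\,\E\tr(\sigma_0\Psi^*\Psi)+\tr(\sigma_0N'),\qquad N'=\E\sum_\alpha(\db_\alpha\Psi)^*\db_\alpha\Psi .
\]
Finally $N'=\E\,\Psi^*\mathcal{N}'\Psi=\E\,\Psi^*\mathcal{N}\Psi=N$ by \eqref{eq:NN}.
\end{proof}

The next lemma is a standard inequality of Stroock--Varopoulos type.

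\begin{lem}\label{lem:fisher}
Let $\tau$ be admissible, with $\tau\ge cI$ for a constant $c>0$. Then $\tau^{1/2}$ is admissible and
\[
4\,\E\sum_\alpha\|\partial_\alpha(\tau^{1/2})\|_2^2\le\E\tr\big((\mathcal{N}\tau)\ln\tau\big).
\]
\end{lem}

\begin{proof}
The spectrum of $\tau$ stays in a compact subset of $(0,\infty)$, so $\tau^{1/2}$ and $\ln\tau$ are admissible. The operator $\mathcal{N}\tau$ is Hermitian by \eqref{eq:NN}. Hence the right-hand side equals $\E\sum_\alpha\tr((\partial_\alpha\tau)^*\partial_\alpha\ln\tau)$.

At a given point, choose an orthonormal eigenbasis of $\tau$ with eigenvalues $\lambda_1,\lambda_2,\dots$. For a smooth function $\varphi$, the $(j,j')$-entry of $\partial_\alpha\varphi(\tau)$ is that of $\partial_\alpha\tau$ multiplied by the divided difference of $\varphi$ at $\lambda_j,\lambda_{j'}$ \cite[Theorem V.3.3]{Bh}. It therefore suffices to check that
\[
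\frac{4}{(\sqrt\lambda+\sqrt{\lambda'})^2}\le\frac{\ln\lambda-\ln\lambda'}{\lambda-\lambda'}
\]
for $\lambda,\lambda'>0$, where the right-hand side means $1/\lambda$ if $\lambda=\lambda'$. This is the inequality between the logarithmic and arithmetic means of $\sqrt\lambda$ and $\sqrt{\lambda'}$.
\end{proof}

\begin{prop}\label{prop:gauss}
Let $\Lambda$ be a measurable function of $g$, invariant under $g\mapsto e^{i\phi}g$, such that $0\le\Lambda\le MI$ and $\E\Lambda=I$ on $K$. Then for $0<\varepsilon<1$,
\[
\E\tr\big(\Lambda(g)\rho(g)\big)\le\ell+\frac{\ell\ln(1/\varepsilon)+\frac12(1+r(\rho))\ln M}{1-\varepsilon}.
\]
\end{prop}

\begin{proof}
Denote the left-hand side by $p$. Replacing $\Lambda$ by $(1-c)\Lambda+cI$ and letting $c\to0$ at the end, we may assume $\Lambda\ge cI$ with $c>0$. Let $h$ be an independent copy of $g$. For $0<\delta<1$ set
\[
g'=\sqrt\delta\,g+\sqrt{1-\delta}\,h,\qquad\Lambda_\delta(g)=\E_h\Lambda(g'),\qquad
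\tau_\delta=\sigma^{1/2}\Lambda_\delta\sigma^{1/2}.
\]
This is the Ornstein--Uhlenbeck semigroup, and we use the usual formula for the derivative of the entropy along it; see \cite{BGL} for the scalar case. The function $\Lambda_\delta$ is admissible, with bounds locally uniform in $\delta$. It satisfies $cI\le\Lambda_\delta\le MI$, $\E\Lambda_\delta=I$ and
\[
\delta\,\frac{\partial\Lambda_\delta}{\partial\delta}=\tfrac12(\mathcal{N}+\mathcal{N}')\Lambda_\delta=\mathcal{N}\Lambda_\delta .
\]
Let $J(\delta)=\Ent(\tau_\delta)$. Since $\E\tau_\delta=\sigma$ for all $\delta$, differentiation and Lemma \ref{lem:ent} (i) give
\begin{equation}\label{eq:J}
\delta J'(\delta)=\E\tr\big((\mathcal{N}\tau_\delta)\ln\tau_\delta\big),\qquad0\le J(\delta)\le(\ln M)\tr\sigma .
\end{equation}

The pair $(g,g')$ has the same law as $(g',g)$, and $\E_h\rho(g')=\delta\rho(g)+(1-\delta)\ell\sigma_0$. Hence
\[
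\E\tr\big(\Lambda_\delta(g)\rho(g)\big)=\E\tr\big(\Lambda(g)\rho(g')\big)=\delta p+(1-\delta)\ell .
\]
Now apply Lemma \ref{lem:energy} to $\Psi=\tau_\delta^{1/2}\sigma^{-1/2}$. Here $\Psi^*\Psi=\Lambda_\delta$, and
\[
\tr(\sigma N)=\E\sum_\alpha\|\partial_\alpha(\tau_\delta^{1/2})\|_2^2\le\tfrac14\delta J'(\delta)
\]
by Lemma \ref{lem:fisher} and \eqref{eq:J}. We obtain $\delta p+(1-\delta)\ell\le2\ell+\frac12\delta J'(\delta)$, that is,
\[
p-\ell\le\frac\ell\delta+\frac12J'(\delta).
\]
Integrating over $\varepsilon<\delta<1$ and using \eqref{eq:J}, we find
\[
(1-\varepsilon)(p-\ell)\le\ell\ln(1/\varepsilon)+\tfrac12(1+\tr\sigma_1)\ln M .
\]
Take the infimum over $\sigma_1$ and use \eqref{eq:r}.
\end{proof}

\begin{cor}\label{cor:haar}
In the Haar game, let $\{B_x^\theta\}_x$ be POVMs on $K$ and let $P=\E_\theta\sum_x\Pi^\theta_x\otimes B^\theta_x$. For $0<\varepsilon<1$ there exists $F\in\mathcal{E}(K)$ such that $dP\le uI+vF$, where
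\[
v=\frac{\ln M}{2(1-\varepsilon)},\qquad u=\ell+\frac{\ell\ln(1/\varepsilon)}{1-\varepsilon}+v .
\]
\end{cor}

\begin{proof}
Let $x$ be uniform and independent of $\theta$. Then $\Pi=\Pi^\theta_x$ is a uniformly random projection of rank $\ell$. Set $\Lambda(\Pi)=M\,\E[B^\theta_x\mid\Pi]$. We have $0\le\Lambda\le MI$, $\E\Lambda=I$ and $P=\E[\Pi\otimes\Lambda(\Pi)]$.

The projection $\Pi_g$ onto the column space of $g$ has the same law as $\Pi$. By unitary invariance, $\E[gg^*\mid\Pi_g]$ is a constant multiple of $\Pi_g$, and taking traces shows that the constant is $d$. So for every state $\rho$,
\[
d\tr(\rho P)=\E\tr\big(\rho\,(gg^*\otimes\Lambda(\Pi_g))\big)=\E\tr\big(\Lambda(\Pi_g)\rho(g)\big)\le u+v\,r(\rho)
\]
by Proposition \ref{prop:gauss}. Now use Lemma \ref{lem:minimax}.
\end{proof}

\section{Averaging over random signs}\label{sec:signs}

Here we use the noncommutative Khintchine inequality of Lust-Piquard \cite{LP}, with the constant of Buchholz \cite{Bu}. It states that, for an integer $n\ge1$, matrices $T_z$ of a common size and independent uniform signs $\epsilon_z$, the matrix $X=\sum_z\epsilon_zT_z$ satisfies
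\begin{equation}\label{eq:khin}
\E\tr(XX^*)^n\le(2n-1)!!\,\max\Big\{\tr\Big(\sum_zT_zT_z^*\Big)^n,\ \tr\Big(\sum_zT_z^*T_z\Big)^n\Big\}.
\end{equation}
The left-hand side involves a polynomial of degree $2n$ in the signs, so $2n$-wise independence suffices. Note also that $(2n-1)!!\le n^n$.

\begin{prop}\label{prop:phase}
In the phase game, let $\{B^f_x\}_x$ be POVMs on $K$ and let $P=\E_f\sum_x\Pi^f_x\otimes B^f_x$. Then $dP\le4n(I+F)$ for some $F\in\mathcal{E}(K)$.
\end{prop}

\begin{proof}
Let $\rho$ be a state, and take $\sigma_1,R_z,\sigma_0,\sigma$ as in \eqref{eq:sigma}. Set $\beta=(n-1)/(2n)$ and
\[
T_z=\sigma^{-\beta}R_z,\qquad X_x=\sum_z(-1)^{f(z)+x\cdot z}T_z,\qquad Y_x=X_xX_x^* .
\]
Then $d\tr(\rho P)=\E_f\sum_x\tr(B^f_x\sigma^\beta Y_x\sigma^\beta)$.

We have $\sum_zT_zT_z^*=\sigma^{-\beta}\sigma_0\sigma^{-\beta}\le\sigma^{1/n}$. The operator $\sum_zT_z^*T_z$ has the same nonzero eigenvalues as $(I\otimes\sigma^{-\beta})\rho(I\otimes\sigma^{-\beta})$, which is at most $I\otimes\sigma^{1/n}$. Hence \eqref{eq:khin} gives $\E_f\tr Y_x^n\le n^nd\tr\sigma$ for each $x$.

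Let $Y=(\sum_xY_x^n)^{1/n}$. Since the $n$-th root is operator monotone, $Y_x\le Y$ for all $x$. By H\"older's and Jensen's inequalities,
\[
d\tr(\rho P)\le\E_f\tr(\sigma^{2\beta}Y)
\le(\tr\sigma)^{1-1/n}\Big(\E_f\sum_x\tr Y_x^n\Big)^{1/n}
\le nd^{2/n}\tr\sigma=4n\tr\sigma .
\]
The infimum of $\tr\sigma$ over $\sigma_1$ is $1+r(\rho)$, and Lemma \ref{lem:minimax} applies.
\end{proof}

\section{The values of the games}\label{sec:main}

\begin{thm}\label{thm:coset}
Let $1\le k\le n-1$, and set
\[
\mu=\min\{k,n-k\},\qquad\gamma=(\ln2)\sqrt{k(n-k)}\;2^{-|n-2k|/2}.
\]
The coset game satisfies
\[
2^{-\mu}\le\omega^{\cl}\le\omega\le\frac{2\gamma}{\ln(1+\gamma)}\,2^{-\mu}.
\]
Moreover, if $\gamma\le1$, then $\omega\le(1+O(\sqrt\gamma))2^{-\mu}$ with an absolute implied constant.
\end{thm}

\begin{proof}
The first two inequalities are Lemmas \ref{lem:lower} (ii) and \ref{lem:choi}. Let $W$ be as in Definition \ref{def:coset}, and let $t>0$. We construct two majorants of $W$.

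Replacing Charlie's operators by $I$ and using \eqref{eq:coset}, we obtain
\[
W\le P:=\sum_z\ket{z}\bra{z}\otimes\E_AB^A_{z+A}.
\]
For a state $\rho$ on $H\otimes K_B$, apply Theorem \ref{thm:hash} to the diagonal blocks $\rho_{zz}$. The left-hand side there is $\tr(\rho P)$, and $\lambda$ is the maximum of $\tr(\rho F)$ over $F\in\mathcal{Z}(K_B)$. By Lemma \ref{lem:minimax}, there is $F\in\mathcal{Z}(K_B)$ with
\[
W\le uI+vF,\qquad u=\frac{e^t-1}{t}\,2^{-(n-k)},\qquad v=\frac{(n-k)\ln2}{t}.
\]

Replacing Bob's operators by $I$, we obtain $W\le\E_AQ_A$, where $Q_A=\sum_{b,c}\Pi^A_{b,c}\otimes C^{A,b}_c$. By \eqref{eq:coset}, the operator $Z^yQ_AZ^y$ depends only on $y+A^\perp$, and these operators form a POVM on $H\otimes K_C$ indexed by the cosets of $A^\perp$. For a state $\rho$ on $H\otimes K_C$, apply Theorem \ref{thm:hash} to these POVMs, to the uniformly random subspace $A^\perp$ of codimension $k$, and to $\rho_y=2^{-n}Z^y\rho Z^y$. The left-hand side there is $\tr(\rho\,\E_AQ_A)$. For any POVM $\{G_y\}$ on $H\otimes K_C$ we have
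\[
\sum_y\tr(\rho_yG_y)=\tr(\rho G),\qquad G=2^{-n}\sum_yZ^yG_yZ^y .
\]
Conjugation by $Z^y$ does not change diagonal blocks, so $G\in\mathcal{D}(K_C)$. Thus $\lambda$ is at most the maximum of $\tr(\rho G)$ over $\mathcal{D}(K_C)$. By Lemma \ref{lem:minimax}, there is $G\in\mathcal{D}(K_C)$ with
\[
W\le u'I+v'G,\qquad u'=\frac{e^t-1}{t}\,2^{-k},\qquad v'=\frac{k\ln2}{t}.
\]

By Lemma \ref{lem:overlap} (ii), Lemma \ref{lem:two} applies with $\kappa=\sqrt{vv'}\,2^{-n/2}=2^{-\mu}\gamma/t$. It gives
\[
2^\mu\|W\|\le\frac{\max\{e^t-1,\gamma\}+\max\{(e^t-1)2^{-|n-2k|},\gamma\}}{t}.
\]
The first upper bound follows by taking $t=\ln(1+\gamma)$. For the second, take $t=\sqrt\gamma$ and note that $2^{-|n-2k|}\le(\gamma/\ln2)^2$.
\end{proof}

Since $\gamma\le(n/2)\ln2$ and $\gamma/\ln(1+\gamma)$ is increasing, the factor in Theorem \ref{thm:coset} is at most $(1+o(1))\,n/\log_2n$. This determines the winning rate defined in \cite{SS}.

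\begin{cor}
Let $0<R<1$ and $k=\lfloor Rn\rfloor$. For the coset game,
\[
\lim_{n\to\infty}(\omega^{\cl})^{1/n}=\lim_{n\to\infty}\omega^{1/n}=2^{-\min\{R,1-R\}}.
\]
\end{cor}

\begin{proof}
Take $n$-th roots in Theorem \ref{thm:coset}.
\end{proof}

\begin{thm}\label{thm:haar}
Let $d=\ell M$ with $M\ge2$. The Haar game satisfies
\[
\frac{h_M+\ell-1}{d}\le\omega^{\cl}\le\omega\le\frac{\ln M+2\ell\ln(1+\ell^{-1}\ln M)+5\ell}{d}.
\]
In particular, both values are $\Theta(1/M+(\ln M)/d)$. For $M=d$ both equal $(\ln d+O(\ln\ln d))/d$ as $d\to\infty$.
\end{thm}

\begin{proof}
The first two inequalities are Lemmas \ref{lem:lower} (i) and \ref{lem:choi}. Given a strategy, we bound $W$ by replacing the operators of one player by $I$, and apply Corollary \ref{cor:haar} to the other player. We obtain
\[
dW\le uI+vF,\qquad dW\le uI+vG
\]
with $F\in\mathcal{E}(K_B)$ and $G\in\mathcal{E}(K_C)$. By Lemma \ref{lem:overlap} (i), Lemma \ref{lem:two} applies with $\kappa=v\le u$. Writing $L=\ln M$, we get
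\[
d\|W\|\le2u=2\ell+\frac{L+2\ell\ln(1/\varepsilon)}{1-\varepsilon}.
\]
Take $\varepsilon=\ell/(\ell+L)$, so that $1/(1-\varepsilon)=1+\ell/L$. The right-hand side becomes
\[
L+3\ell+2\ell\ln(1+L/\ell)+\frac{2\ell^2}{L}\ln(1+L/\ell),
\]
and its last term is at most $2\ell$. This proves the upper bound. The upper bound is at most $(3L+5\ell)/d$ and the lower bound is at least $\max\{L,\ell\}/d$, so the remaining assertions follow.
\end{proof}

\begin{cor}
For $m\ge1$, the Haar game with $M=2^m$ outcomes on $m+\lceil\log_2m\rceil$ qubits has $\omega^{\cl}\le8\cdot2^{-m}$.
\end{cor}

\begin{proof}
Here $\ell\ge m\ge\ln M$, so $(3\ln M+5\ell)/d\le8/M$.
\end{proof}

By the lower bound of \cite{MST}, every correct encryption of $m$ bits with cloning probability $O(2^{-m})$ needs $m+\log_2m-O(1)$ qubits. The ciphertext length in this corollary is therefore optimal up to an additive constant.

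\begin{thm}\label{thm:phase}
For $n\ge1$, the phase game satisfies
\[
(\ln2)\,n2^{-n}\le\omega^{\cl}\le\omega\le8n2^{-n}.
\]
\end{thm}

\begin{proof}
The first two inequalities follow from Lemmas \ref{lem:lower} (i) and \ref{lem:choi}. Proposition \ref{prop:phase}, applied to each player, gives $dW\le4n(I+F)$ and $dW\le4n(I+G)$ with $F\in\mathcal{E}(K_B)$ and $G\in\mathcal{E}(K_C)$. Lemmas \ref{lem:overlap} (i) and \ref{lem:two} then give $d\|W\|\le8n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADMPT} N.~Alon, M.~Dietzfelbinger, P.~B.~Miltersen, E.~Petrank and G.~Tardos, Linear hash functions, J.~ACM 46 (1999), 667--683.

\bibitem{ARS} P.~Ananth, S.~Ragavan and A.~Sahai, Unconditional unclonable encryption, arXiv:2607.21551.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BT} S.~Beigi and M.~Tomamichel, Norm bounds on sums of positive operators with applications to monogamy games and quantum key distribution, arXiv:2611.05943.

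\bibitem{Bh} R.~Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{BBC} A.~Bhattacharyya, A.~Broadbent and E.~Culf, Unconditional uncloneable encryption of arbitrary messages, arXiv:2607.28561.

\bibitem{BC} A.~Broadbent and E.~Culf, Uncloneable cryptographic primitives with interaction, arXiv:2303.00048.

\bibitem{BL} A.~Broadbent and S.~Lord, Uncloneable quantum encryption via oracles, TQC 2020, LIPIcs 158, 4:1--4:22.

\bibitem{Bu} A.~Buchholz, Optimal constants in Khintchine type inequalities for fermions, Rademachers and $q$-Gaussian operators, Bull. Pol. Acad. Sci. Math. 53 (2005), 315--321.

\bibitem{Ca} E.~Carlen, Trace inequalities and quantum entropy: an introductory course, Contemp. Math. 529 (2010), 73--140.

\bibitem{CLLZ} A.~Coladangelo, J.~Liu, Q.~Liu and M.~Zhandry, Hidden cosets and applications to unclonable cryptography, CRYPTO 2021; arXiv:2107.05692.

\bibitem{CV} E.~Culf and T.~Vidick, A monogamy-of-entanglement game for subspace coset states, Quantum 6 (2022), 791.

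\bibitem{JKZ} M.~Jaber, V.~M.~Kumar and D.~Zuckerman, Linear hashing is optimal, STOC 2025.

\bibitem{KRS} R.~K\"onig, R.~Renner and C.~Schaffner, The operational meaning of min- and max-entropy, IEEE Trans. Inform. Theory 55 (2009), 4337--4347.

\bibitem{LR} E.~H.~Lieb and M.~B.~Ruskai, Proof of the strong subadditivity of quantum-mechanical entropy, J.~Math. Phys. 14 (1973), 1938--1941.

\bibitem{LP} F.~Lust-Piquard, In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$, C.~R. Acad. Sci. Paris S\'er.~I Math. 303 (1986), 289--292.

\bibitem{MST} C.~Majenz, C.~Schaffner and M.~Tahmasbi, Limitations on uncloneable encryption and simultaneous one-way-to-hiding, arXiv:2103.14510.

\bibitem{PRV} A.~Poremba, S.~Ragavan and V.~Vaikuntanathan, Cloning games, black holes and cryptography, arXiv:2411.04730.

\bibitem{SS} M.~Schleppy and E.~Soljanin, Winning rates of $(n,k)$ quantum coset monogamy games, arXiv:2501.17736.

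\bibitem{TFKW} M.~Tomamichel, S.~Fehr, J.~Kaniewski and S.~Wehner, A monogamy-of-entanglement game with applications to device-independent quantum cryptography, New J.~Phys. 15 (2013), 103002.

\end{thebibliography}

\end{document}
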